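\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=27mm,top=25mm,bottom=25mm]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[unicode,hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{itemsep=0.3em,topsep=0.4em}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\fmon}{f^{\mathrm{mon}}}
\newcommand{\E}{\mathbb E}

\title{Forcing a clique in Avoider--Enforcer games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every fixed $k\ge3$, the threshold bias of the monotone Avoider--Enforcer $K_k$-game on $K_n$ has order $n^{2k/(k^2-k-2)}$. The order was previously known only for the triangle. More generally, we determine the order of the threshold in the $H$-game for every edge-transitive graph $H$ and for almost all graphs $H$. For infinitely many $n$, the upper threshold of the strict game has the same order. These results follow from a new winning criterion for Enforcer on hypergraphs of bounded rank. A tree on eight vertices shows that the natural extension of our formula to all graphs is false.
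\end{abstract}

\section{Introduction}

An Avoider--Enforcer game is specified by a finite board $X$ and a family $\cF$ of subsets of $X$, called \textit{losing sets}. Two players take turns claiming free elements of $X$, and Avoider starts. Enforcer wins if Avoider comes to own a whole losing set. Otherwise Avoider wins. See~\cite{book} for an introduction to the subject.

The $(1:b)$ game has two versions. In a move of the \textit{strict} game~\cite{hks}, Avoider takes one element and Enforcer takes $b$. In the \textit{monotone} game~\cite{rules}, either player may also take more. In both, Enforcer takes everything that is left when fewer than $b$ elements are free. We write $\fmon$ for the largest $b$ for which Enforcer wins the monotone game. He then wins it for all smaller $b$ too. The largest $b$ for which he wins the strict game is the \textit{upper threshold} $f^+$.

Forcan~\cite{forcan} recently answered a question of Clemens et al.~\cite{clemens} by showing that, on $E(K_n)$ with $b\ge6n$, Avoider can stay acyclic until his last move. Together with the lower bounds in~\cite{planarity}, this gives the order of the thresholds for planarity, for $k$-colorability with $k\ge3$, and for $K_t$-minors with $t\ge4$. In these games one extra edge does no harm.

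Much less is known about the \textit{$H$-game}, whose losing sets are the copies of a fixed graph $H$ in $K_n$. Here the last move matters. Hefetz et al.~\cite{rules} proved that $\fmon_{K_3}=\Theta(n^{3/2})$, although triangles appear in the random graph $G(n,1/b)$ only when $b=O(n)$. They also solved the game for the path on three vertices, and asked how the monotone $H$-game is related to the strict game for $H$ minus an edge. Grzesik et al.~\cite{stars} solved the case of stars. Bednarska-Bzd\k{e}ga~\cite{rank} gave upper and lower bounds for every $H$, which do not match in general. Bednarska-Bzd\k{e}ga et al.~\cite{separation} studied the strict game when $H$ has at most one cycle in each component. For connected $H$ with one cycle, they found the order of $f^+_H$ for infinitely many $n$. To our knowledge, the order of $\fmon_H$ and of $f^+_H$ was open for every clique on at least four vertices. In contrast, the $H$-game is solved up to constant factors in the Maker--Breaker~\cite{bl} and Waiter--Client~\cite{nenadov23} settings.

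For a graph $G$, let $m(G)$ be the maximum of $e(G')/v(G')$ over its nonempty subgraphs $G'$. Put
$$
m^-(H)=\min_{e\in E(H)}m(H-e),\qquad
m^+(H)=\max_{e\in E(H)}m(H-e).
$$

\begin{theorem}\label{thm:main}
For every graph $H$ with at least two edges there are $c_H,C_H>0$ such that, for all sufficiently large $n$,
$$
c_H\,n^{1/m^+(H)}\le\fmon_H(n)\le C_H\,n^{1/m^-(H)}.
$$
The upper threshold $f^+_H(n)$ satisfies the same upper bound for all sufficiently large $n$, and the same lower bound for infinitely many $n$.
\end{theorem}

The upper bounds follow from the criterion for Avoider in~\cite{rank}. Our contribution is the lower bounds. The two sides match when $m(H-e)$ does not depend on $e$, which is the typical situation.

\begin{corollary}\label{cor:graphs}
If $H$ is edge-transitive and has at least two edges, then $\fmon_H=\Theta(n^{1/m(H-e)})$ for any edge $e$. If $H$ is regular and $2$-edge-connected, then
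\begin{equation}
\fmon_H=\Theta\bigl(n^{v(H)/(e(H)-1)}\bigr).
\label{eq:formula}
\end{equation}
The proportion of graphs on $k$ labelled vertices that satisfy \eqref{eq:formula} tends to $1$ as $k\to\infty$. In particular, for every $k\ge3$,
$$
\fmon_{K_k}=\Theta\bigl(n^{2k/(k^2-k-2)}\bigr).
$$
In all these cases $f^+_H$ has the same order as $\fmon_H$ along an infinite sequence of $n$.
\end{corollary}

For example, the threshold for $K_4$ has order $n^{4/5}$. The corresponding orders in the Waiter--Client and Maker--Breaker games are $n^{2/3}$ and $n^{2/5}$.

We deduce Theorem~\ref{thm:main} from a general criterion. Call a probability measure $\nu$ on $\cF$ \textit{properly $p$-spread} if
\begin{equation}
\nu\bigl(\{R\in\cF:\ J\subsetneq R\}\bigr)\le p^{|J|}
\qquad\text{for every nonempty }J\subseteq X.
\label{eq:spread}
\end{equation}
This is the notion of spread used in~\cite{fknp}, except that the inclusion is strict. The difference accounts for Avoider's last move. It allows $\cF$ to be so small that a random subset of density $p$ is very unlikely to contain a losing set.

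\begin{theorem}\label{thm:criterion}
For every $\ell\ge2$ there is $c>0$ with the following property. Suppose that all losing sets have between $2$ and $\ell$ elements, that $\cF$ carries a properly $p$-spread measure, and that $1\le b\le c/p$. Then Enforcer wins the monotone $(1:b)$ game. If $b+1$ divides $|X|-1$ and is coprime to $\ell!$, then he also wins the strict $(1:b)$ game.
\end{theorem}

The criterion is tight for uniform hypergraphs with small enough degrees. Criteria of this kind for Maker--Breaker games were obtained by Kusch et al.~\cite{kusch}.

\begin{corollary}\label{cor:hyper}
Fix $\ell\ge2$ and $\Delta\ge1$. Let $\cF$ be $\ell$-uniform, with $|\cF|$ sufficiently large. Suppose that, for $1\le j\le\ell-1$, every $j$-element set lies in at most $\Delta|\cF|^{1-j/(\ell-1)}$ losing sets. Then $\fmon=\Theta(|\cF|^{1/(\ell-1)})$.

In particular, $\fmon=\Theta(n^{2/(k-1)})$ for arithmetic progressions of length $k\ge3$ in $\{1,\ldots,n\}$, and $\fmon=\Theta\bigl(n^{k/(\binom kr-1)}\bigr)$ for copies of $K_k^{(r)}$ in $K_n^{(r)}$, where $k>r\ge2$.
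\end{corollary}

One might expect the upper bound in Theorem~\ref{thm:main} to be correct for every $H$. Enforcer would force the sparsest graph $H-e$ and save the missing edge for the end. This fails. Let $H_0$ be the tree obtained from two disjoint copies of $K_{1,3}$ by joining a leaf of one to a leaf of the other. Then $1/m^-(H_0)=4/3$.

\begin{theorem}\label{thm:tree}
For all sufficiently large $n$, we have $\fmon_{H_0}(n)\le4n^{5/4}$.
\end{theorem}

We do not determine the order of $\fmon_H$ for all $H$ with $m^-(H)<m^+(H)$, nor the order of $f^+_{K_k}(n)$ for every $n$.

Our proof uses a potential in the style of Erd\H{o}s and Selfridge~\cite{es}. As in~\cite{rank,forcan}, one player's gain in a round is compared with the other's loss, but here the potential belongs to Enforcer. Nenadov~\cite{nenadov26} recently made such a comparison for Waiter in Waiter--Client games. The added difficulty for us is that Avoider may choose \emph{any} free element, including one that Enforcer's last move has made worthless. We also have to stop the potential from gathering on a few elements. For this we cap the weight through every small set, much as in the balanced supersaturation method of Morris and Saxton~\cite{ms}.

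\subsection{Notation}

In Sections~\ref{sec:active}--\ref{sec:round} we fix $\ell,\nu,p,b$ as in Theorem~\ref{thm:criterion}. We use the constants
\begin{equation}
\begin{gathered}
\kappa=2^{\ell+3},\qquad
\eta=(48\ell^3)^{-2},\qquad
\Lambda=(1+6\ell^2/\eta)^{\ell},\\
L=96\ell^3\Lambda/\eta,\qquad
c=\frac1{4L\kappa^{\ell}}.
\end{gathered}
\label{eq:constants}
\end{equation}
They depend only on $\ell$, and we make no attempt to optimize them. For the monotone game, any $L\ge4\ell$ would do. The assumption $1\le b\le c/p$ gives
\begin{equation}
p\le\frac14,\qquad Lbp\le\frac12,\qquad \kappa^{\ell}p\le\frac1{4Lb}.
\label{eq:small}
\end{equation}

\section{Active sets}
\label{sec:active}

Enforcer keeps a set $U$ of free elements, which we call \textit{open}. At the start, $U=X$. An element leaves $U$ when Avoider claims it or when Enforcer \textit{discards} it. Discarding is only bookkeeping, but Enforcer will claim discarded elements only.

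Every losing set is either \textit{active} or \textit{retired}. All are active at the start, and a retired set stays retired. An active set $R$ will consist of open elements and elements of Avoider. Its \textit{remainder} is $R\cap U$, its \textit{level} is $j=|R\setminus U|$, and its \textit{weight} is $p^{-j}\nu(R)$.

For $j\ge0$ and nonempty $J\subseteq X$, define the \textit{load}
$$
W_j(J)=\sum_R p^{-j}\nu(R).
$$
The sum is over all $R$ that have reached level $j$ while active, and whose remainder at that moment properly contained $J$. All sets reach level $0$ at the start. A set still counts after it has moved up or retired, so loads never decrease. For $j\ge1$, we say that $J$ is \textit{full at level $j$} if
$$
W_j(J)\ge\kappa^jp^{|J|}.
$$

The active sets are updated by two rules.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item When Enforcer discards a set $S$, every active set that meets $S$ retires.
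\item When Avoider claims an open element $x$, every active set containing $x$ moves up one level, and the loads are updated. Then, for every $j$, an active set of level $j$ retires if its remainder properly contains a set that is full at level $j+1$.
\end{enumerate}
If Avoider claims several elements in one move, we apply (b) to them one at a time. Observe that the remainder of an active set does not change while its level stays the same.

\subsection{Enforcer's strategy}
\label{subsec:strategy}

Let $\Phi$ be the total weight of the active sets. For $S\subseteq U$, let $\omega(S)$ be the total weight of the remainders that meet $S$. For $x\in V\subseteq U$, let $d_V(x)$ be the total weight of the remainders that contain $x$ and lie inside $V$. We call it the \textit{degree} of $x$ in $V$. A set $S\subseteq U$ is \textit{cheap} if
\begin{equation}
\omega(S)\le\frac\Phi2
\qquad\text{and}\qquad
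\omega(S)\le Lb\,d_{U\setminus S}(x)\quad\text{for every }x\in U\setminus S.
\label{eq:cheap}
\end{equation}

Suppose that Avoider has just claimed at least one open element and has not lost. Enforcer acts as follows.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If some active set has remainder $\{x\}$, he discards $U\setminus\{x\}$.
\item Otherwise he discards a cheap set $S$. In the monotone game he chooses it with $|S|\ge b$, and in the strict game with $|S|\equiv b\pmod{b+1}$.
\end{enumerate}
In the monotone game he then claims everything he has discarded. In the strict game he claims any $b$ discarded free elements. He does the same, without discarding anything new, when Avoider has claimed a discarded element.

\section{The potential function}
\label{sec:potential}

\subsection{Definition}

Our potential is $\Phi$, whose initial value is $1$. To follow its changes, we keep three running totals. Let $P_j$ be the total weight of all sets that have reached level $j$, each counted with its weight at that level, and put $P=\sum_{j\ge1}P_j$. Let $D$ and $Q$ be the total weights retired so far under rules (a) and (b), respectively. When a set moves up, its old weight is $p$ times its new weight. Hence
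\begin{equation}
\Phi=1+(1-p)P-Q-D.
\label{eq:identity}
\end{equation}

\begin{lemma}\label{lem:loads}
At all times, $W_j(J)\le2\kappa^jp^{|J|}$ for every $j\ge0$ and every nonempty $J$. Consequently, if every active set has at least two open elements, then
\begin{equation}
d_U(x)\le\frac1{4Lb}\qquad\text{for every }x\in U.
\label{eq:degree}
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $j$. The case $j=0$ follows from \eqref{eq:spread}.

Let $j\ge1$, and consider a step in which Avoider claims $x$ and $W_j(J)$ increases. The increase comes from active sets of level $j-1$ whose remainders properly contained $J\cup\{x\}$, where $x\notin J$. Since such a set had not retired under rule (b), the set $J$ was not full at level $j$ before this step. The increase is at most
$$
p^{-1}W_{j-1}(J\cup\{x\})\le2\kappa^{j-1}p^{|J|}\le\kappa^jp^{|J|}.
$$
Thus the new load is at most $2\kappa^jp^{|J|}$.

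If all remainders have at least two elements, then all active sets have level at most $\ell-2$. Moreover, a remainder that contains $x$ properly contains $\{x\}$. Therefore
$$
d_U(x)\le\sum_{j=0}^{\ell-2}W_j(\{x\})\le4\kappa^{\ell-2}p\le\kappa^{\ell}p,
$$
and \eqref{eq:degree} follows from \eqref{eq:small}.
\end{proof}

\begin{lemma}\label{lem:retire}
At all times, $Q\le P/4$.
\end{lemma}

\begin{proof}
Fix $j\ge1$, and let $\mathcal J$ be the family of sets that are now full at level $j$. Every set that has retired under rule (b) at level $j-1$ is counted in $W_{j-1}(J)$ for some $J\in\mathcal J$. By Lemma~\ref{lem:loads}, the total weight of these sets is at most
$$
\sum_{J\in\mathcal J}2\kappa^{j-1}p^{|J|}
\le\frac2\kappa\sum_{J\in\mathcal J}W_j(J)
\le\frac{2^{\ell+1}}\kappa P_j=\frac{P_j}4.
$$
The second inequality holds because a losing set contributes to at most $2^\ell$ loads at level $j$. Summing over $j$ proves the lemma.
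\end{proof}

\subsection{The invariant}

We will show that, until Enforcer uses (i),
\begin{equation}
D\le\frac P2
\label{eq:invariant}
\end{equation}
holds immediately after each move in which Avoider claims an open element. This is true after the first move, when $D=0$. By \eqref{eq:identity}, Lemma~\ref{lem:retire} and $p\le1/4$, we always have $\Phi\ge1+P/2-D$. So the invariant implies
\begin{equation}
\Phi\ge1.
\label{eq:phi}
\end{equation}

\section{Finding a cheap set}
\label{sec:cheap}

In this section, the remainders can be any weighted family of nonempty subsets of $U$ of size at most $\ell$. We assume that
\begin{equation}
\Phi>0,\qquad d_U(x)\le\frac{\Phi}{Lb}\quad\text{for every }x\in U.
\label{eq:flat}
\end{equation}
Since a remainder has at most $\ell$ elements, every $S\subseteq U$ satisfies
\begin{equation}
\omega(S)\le\sum_{x\in S}d_U(x)\le\ell\,\omega(S).
\label{eq:double}
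\end{equation}

The first lemma is all that is needed for the monotone game.

\begin{lemma}\label{lem:monotone}
If \eqref{eq:flat} holds, then there is a cheap set $S$ with $|S|\ge b$.
\end{lemma}

\begin{proof}
By \eqref{eq:flat} and \eqref{eq:double}, we have $|U|\ge Lb$. Let $\gamma$ be the minimum of $\omega$ over the $b$-element subsets of $U$. Then $\gamma\le\Phi/L$. If $T\subseteq U$ and $|T|\ge b$, then applying \eqref{eq:double} to $T$ and to its $b$ elements of lowest degree gives
\begin{equation}
\gamma\le\frac{\ell b}{|T|}\,\omega(T).
\label{eq:average}
\end{equation}

Start with a $b$-element set $S$ with $\omega(S)=\gamma$. As long as some $x\in U\setminus S$ has $d_{U\setminus S}(x)<\gamma/(2\ell b)$, add it to $S$. Each addition raises $\omega(S)$ by less than $\gamma/(2\ell b)$. Suppose that $2\ell b$ additions are made. Then $\gamma>0$, and we obtain a set of size $(2\ell+1)b$ with $\omega<2\gamma$. This contradicts \eqref{eq:average}.

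So the process stops earlier. At that point $\omega(S)\le2\gamma\le\Phi/2$, and every element of $U\setminus S$ has degree at least $\gamma/(2\ell b)\ge\omega(S)/(4\ell b)$ in $U\setminus S$.
\end{proof}

For the strict game we must also control $|S|$ modulo $b+1$. We first discard too much, and then put back small blocks of equal size.

\begin{lemma}\label{lem:strict}
If \eqref{eq:flat} holds and $b+1$ is coprime to $\ell!$, then every residue class modulo $b+1$ contains the size of a cheap set.
\end{lemma}

\begin{proof}
Put $t=4\ell^3(b+1)$ and $M=2t/\eta$. By \eqref{eq:constants},
\begin{equation}
M\le\frac{Lb}{6\Lambda}.
\label{eq:M}
\end{equation}

\medskip
\noindent\textbf{Step 1: many elements of nearly minimum degree.}
List $U$ as $x_1,x_2,\ldots$, where $x_i$ has minimum degree in $U\setminus\{x_1,\ldots,x_{i-1}\}$. Call this degree $\mu_i$, and put $\mu_i=0$ for $i>|U|$. Then $\sum_i\mu_i=\Phi$. Split the indices into consecutive intervals of length $M$, and let $\sigma_k$ be the sum of the $\mu_i$ over the $k$th interval. By \eqref{eq:flat} and \eqref{eq:M}, every $\sigma_k$ is at most $\Phi/6$.

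Let $k$ be the first index with $\sigma_k>0$ and $\sigma_{k+1}\le2\sigma_k$. It exists because the sequence is eventually zero. For $j<k$ we have $\sigma_j\le\sigma_{j+1}/2$, so
$$
\sigma_1+\cdots+\sigma_k\le2\sigma_k,\qquad
\sigma_1+\cdots+\sigma_{k+1}\le4\sigma_k<\Phi.
$$
In particular, $|U|>(k+1)M$. Put $\theta=\sigma_k/M$. Choose $i$ in the $k$th interval with $\mu_i\ge\theta$, and let $V=\{x_i,x_{i+1},\ldots\}$. Then
\begin{equation}
\omega(U\setminus V)\le2M\theta,\qquad
d_V(x)\ge\theta\quad\text{for every }x\in V.
\label{eq:V}
\end{equation}

In Steps 2 and 3 we consider only the remainders inside $V$. We write $d(x)$ for $d_V(x)$, and $\omega_V(S)$ for the weight of these remainders that meet $S$. The $M$ elements of the $(k+1)$st interval form a set with $\omega_V\le\sigma_k+\sigma_{k+1}\le3M\theta$. By \eqref{eq:double}, their degrees sum to at most $3\ell M\theta$. Hence there is a set $Y\subseteq V$ with
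$$
|Y|=M/2=t/\eta,\qquad d(x)\le6\ell\theta\quad\text{for every }x\in Y.
$$

\medskip
\noindent\textbf{Step 2: a sparse subset.}
For distinct $x\in Y$ and $z\in V$, let $d(x,z)$ be the weight of the remainders containing both. Say that $z$ is \textit{close} to $x$ if $d(x,z)\ge\eta\theta$. Since $\sum_zd(x,z)\le6\ell^2\theta$, at most $6\ell^2/\eta$ elements are close to $x$.

Let $Z$ be a uniformly random $t$-element subset of $Y$. For $z\in V$, let $\xi_z$ be the sum of $d(x,z)$ over those $x\in Z\setminus\{z\}$ to which $z$ is not close. An element of $Y$ lies in $Z$ with probability $\eta$, and a pair does so with probability at most $\eta^2$. Therefore $\E\xi_z\le\eta\ell\,d(z)$, and
$$
\E\xi_z^2\le(\E\xi_z)^2+\eta\theta\,\E\xi_z\le2\eta\ell\,d(z)\,\E\xi_z .
$$
We always have $\sum_z\xi_z\le6\ell^2t\theta$. So we can fix $Z$ with
\begin{equation}
\sum_{z\in V}\frac{\xi_z^2}{d(z)}\le12\ell^3\eta\,t\theta.
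\label{eq:second}
\end{equation}

\medskip
\noindent\textbf{Step 3: blocks that can be put back.}
Start with $Z^*=Z$. As long as some element of $V\setminus Z^*$ has degree less than $\theta/(2\ell)$ in $V\setminus Z^*$, add it to $Z^*$. At the end,
$$
\omega_V(Z^*)\le6\ell t\theta+\frac{|Z^*|\theta}{2\ell}
\qquad\text{and}\qquad
|Z^*|\theta\le\sum_{z\in Z^*}d(z)\le\ell\,\omega_V(Z^*).
$$
It follows that
\begin{equation}
\omega_V(Z^*)\le12\ell t\theta,\qquad
\sum_{z\in Z^*}d(z)\le12\ell^2t\theta.
\label{eq:closure}
\end{equation}
By \eqref{eq:second}, \eqref{eq:closure} and the Cauchy--Schwarz inequality,
$$
\sum_{z\in Z^*}\xi_z\le12\ell^{5/2}\sqrt\eta\,t\theta\le\frac{t\theta}4.
$$
Call $x\in Z$ \textit{good} if the sum of $d(x,z)$ over the $z\in Z^*\setminus\{x\}$ that are not close to $x$ is at most $\theta/2$. The last inequality shows that at least $t/2$ elements are good.

Let $x$ be good. Consider the remainders through $x$ whose other elements in $Z^*$ are all close to $x$. They have total weight at least $\theta/2$, and they intersect $Z^*$ in at most $\Lambda$ different ways. So there is a \textit{block} $T_x$, with $x\in T_x\subseteq Z^*$ and $|T_x|\le\ell$, such that the remainders meeting $Z^*$ in exactly $T_x$ have weight at least $\theta/(2\Lambda)$.

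Now let $N$ be any union of blocks, and put
$$
S_N=(U\setminus V)\cup(Z^*\setminus N).
$$
In $U\setminus S_N$, the elements of $N$ have degree at least $\theta/(2\Lambda)$. The other elements have degree at least $\theta/(2\ell)\ge\theta/(2\Lambda)$. By \eqref{eq:V} and \eqref{eq:closure},
$$
\omega(S_N)\le2M\theta+12\ell t\theta\le3M\theta.
$$
We have $3M\theta=3\sigma_k\le\Phi/2$, and \eqref{eq:M} gives $3M\theta\le Lb\cdot\theta/(2\Lambda)$. Thus $S_N$ is cheap.

\medskip
\noindent\textbf{Step 4: adjusting the size.}
Start with $N=\varnothing$. Take a maximal collection of pairwise disjoint nonempty sets of the form $T_x\setminus N$. If it has fewer than $\ell(b+1)$ members, add them all to $N$ and repeat. Each such step adds fewer than $\ell^2(b+1)$ elements to $N$. By maximality, it also makes every nonempty set $T_x\setminus N$ smaller. After $\ell$ steps, $N$ would contain all good elements, although $|N|<\ell^3(b+1)<t/2$. This is impossible.

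So at some point the collection has at least $\ell(b+1)$ members. Among them are $b+1$ sets of the same size $s$, where $1\le s\le\ell$. Adding $0,1,\ldots,b$ of these to $N$ gives cheap sets of sizes
$$
|S_N|,\quad|S_N|-s,\quad\ldots,\quad|S_N|-bs.
$$
Since $s$ is coprime to $b+1$, all residues occur.
\end{proof}

\section{Preserving the invariant over a full round}
\label{sec:round}

Here a \textit{full round} begins when Enforcer discards a set. It ends with the next move in which Avoider claims an open element. In the strict game, we assume that $b+1$ is coprime to $\ell!$.

\begin{lemma}\label{lem:round}
Suppose that \eqref{eq:invariant} holds after a move of Avoider, and that every active set has at least two open elements. Then Enforcer can choose a set as in \textnormal{(ii)}. After he discards it,
\begin{equation}
\Phi\ge\frac12,\qquad d_U(x)\le\frac1{4b}\quad\text{for every }x\in U.
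\label{eq:before}
\end{equation}
Moreover, \eqref{eq:invariant} holds again at the end of the round.
\end{lemma}

\begin{proof}
By \eqref{eq:degree} and \eqref{eq:phi}, condition \eqref{eq:flat} holds. Lemma~\ref{lem:monotone} or Lemma~\ref{lem:strict} provides the required cheap set $S$. Discarding it removes at most half of the potential and increases no degree. This gives \eqref{eq:before}.

The discard increases $D$ by $\omega(S)$. Let $x$ be the first open element that Avoider claims afterwards. The active sets containing $x$ have total weight at least $\omega(S)/(Lb)$, by \eqref{eq:cheap}. They all move up one level. So $P$ increases by at least
$$
\frac{\omega(S)}{Lbp}\ge2\omega(S),
$$
where we used \eqref{eq:small}. Any further elements that Avoider claims do not change $D$ and cannot decrease $P$.
\end{proof}

\section{Proofs of the theorems}
\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
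Enforcer follows the strategy of Section~\ref{subsec:strategy}. Condition \eqref{eq:before} holds at the start, by \eqref{eq:degree}. By Lemma~\ref{lem:round} and induction, he can apply (ii) whenever he is asked to, and \eqref{eq:before} holds after each application. It remains to check that his moves are legal and that he wins.

\medskip
\noindent\textbf{Case 1: the monotone game.}
Before each move of Avoider, all free elements are open. Consider a move made when \eqref{eq:before} holds. Suppose that it leaves at most $b$ elements free. Before the move, the active sets meeting these elements had total weight at most $1/4<\Phi$. So some active set missed them all, and Avoider now owns it.

Thus Avoider either loses at once or leaves at least $b+1$ free elements. In the latter case, Enforcer's move under (i) or (ii) is legal. After (ii), the set $U$ is nonempty because $\Phi\ge1/2$, and Avoider has to move again. The board is finite, so eventually Avoider loses or Enforcer uses (i). After (i), the only free element is $x$. Avoider must claim it, and this completes a losing set.

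\medskip
\noindent\textbf{Case 2: the strict game.}
All congruences are modulo $b+1$. We claim that, before each move of Avoider, $|U|\equiv1$ and the number of discarded free elements is divisible by $b+1$. This holds at the start because $|X|\equiv1$.

If Avoider claims a discarded element, then at least $b$ discarded elements are still free. Enforcer takes $b$ of them, and the claim is preserved. If Avoider claims an open element and does not lose, then $|U|\equiv0$ after his move. Under both (i) and (ii), the number of elements that Enforcer discards is congruent to $b$, and hence at least $b$. He takes $b$ discarded elements, and the claim is again preserved.

In particular, $U$ is never empty after Enforcer's move, so Avoider must claim another open element sooner or later. As in Case~1, either Avoider loses or Enforcer eventually uses (i). Then $U=\{x\}$, and Avoider loses when he claims $x$.
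\end{proof}

\begin{remark}
The coprimality condition cannot be dropped. Let $\cF$ consist of many disjoint pairs, let $X$ have one further element, and let $b$ be odd. In the strict game, the number of free elements is odd before each move of Avoider. So he can always choose an element outside the pairs that are still entirely free, and he wins. Such divisibility effects were studied by Ferber et al.~\cite{fkn}.
\end{remark}

For the upper bounds we use the following form of the criterion of Bednarska-Bzd\k{e}ga~\cite{rank}. We include the short proof.

\begin{lemma}\label{lem:avoider}
Let $\cG$ be a family of sets of size at most $\ell$. Suppose that $R\setminus\{x\}$ contains a member of $\cG$ whenever $x\in R\in\cF$. If $\sum_{J\in\cG}(1+b/\ell)^{-|J|}<1$, then Avoider wins the $(1:b)$ game under both sets of rules.
\end{lemma}

\begin{proof}
Give a member of $\cG$ weight $0$ if Enforcer has touched it. Otherwise give it weight $(1+b/\ell)^{-i}$, where $i$ is the number of its free elements. Avoider always claims one free element for which the total weight $w$ of the members containing it is minimum. This raises the total weight by $bw/\ell$. Each remaining free element still carries weight at least $w$. So a reply with at least $b$ elements removes at least $bw/\ell$. Hence the total weight is less than $1$ before each move of Avoider. At these times he owns no member of $\cG$, and so his move cannot complete a losing set.
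\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\ell=e(H)$, $h=v(H)$ and $m^\pm=m^\pm(H)$.

For each edge $e$, choose a subgraph $H_e$ of $H-e$ with $e(H_e)/v(H_e)\ge m^-$. Let $\cG$ consist of the edge sets of all copies of these graphs in $K_n$. If $b\ge2\ell^2n^{1/m^-}$, then the sum in Lemma~\ref{lem:avoider} is at most
$$
\sum_{e\in E(H)}n^{v(H_e)}(b/\ell)^{-e(H_e)}\le\sum_{e\in E(H)}(2\ell)^{-e(H_e)}\le\frac12.
$$
This proves both upper bounds.

Next, let $\nu$ be the distribution of the image of $E(H)$ under a uniformly random injection $V(H)\to V(K_n)$. Let $J$ be a nonempty set of edges that spans $v$ vertices and is properly contained in some copy of $H$. Then $J$ forms a subgraph of some $H-e$, so $|J|\le m^+v$. The random copy contains $J$ with probability at most
$$
(h/n)^v\le(h/n)^{|J|/m^+}.
$$
Thus $\nu$ is properly $p$-spread with $p=(h/n)^{1/m^+}$. Theorem~\ref{thm:criterion} gives the lower bound on $\fmon_H$.

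For the strict game, put $\alpha=1/m^+\in(0,2]$ and $\delta=\min\{ch^{-\alpha},1/\ell!\}$. It suffices to find infinitely many $n$ for which $\binom n2-1=(n-2)(n+1)/2$ has a divisor $B$ with
$$
B\equiv1\pmod{\ell!},\qquad \delta n^\alpha/4\le B\le\delta n^\alpha.
$$
Indeed, Theorem~\ref{thm:criterion} then applies with $b=B-1$. Take any large integer $q\equiv1\pmod{\ell!}$.

If $\alpha\le1$, put $y=(q/\delta)^{1/\alpha}\ge q$. Choose $n\in[y,2y]$ with $n\equiv2\pmod q$, and let $B=q$. If $\alpha>1$, put $y=(q/\delta)^{1/(\alpha-1)}\ge\ell!\,q$. Choose $n\in[y,2y]$ with $n\equiv-1\pmod q$ and $n\equiv3\pmod{\ell!}$, and let $B=(n-2)q$. In both cases $B$ has the required size and residue. It is odd and divides $(n-2)(n+1)$, so it divides $\binom n2-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
If $H$ is edge-transitive, then all graphs $H-e$ are isomorphic, and so $m^-(H)=m^+(H)$.

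Write $k=v(H)$, and let $e(S)$ count the edges inside a vertex set $S$. Suppose that
\begin{equation}
\frac{e(S)}{|S|}\le\frac{e(H)-1}k\qquad\text{whenever }\varnothing\ne S\subsetneq V(H).
\label{eq:balanced}
\end{equation}
Then $m(H-e)=(e(H)-1)/k$ for every edge $e$, which gives \eqref{eq:formula}. If $H$ is $r$-regular and $2$-edge-connected, then $e(S)\le r|S|/2-1$, and \eqref{eq:balanced} follows. This includes $K_k$ for $k\ge3$.

Finally, let $H$ be a uniformly random graph on $k$ labelled vertices. By Hoeffding's inequality and a union bound, the following holds with probability tending to $1$. All degrees are at least $0.4k$, and every nonempty $S$ satisfies
$$
\left|\frac{e(S)}{|S|}-\frac{|S|-1}4\right|\le\sqrt k.
$$
For large $k$, this gives \eqref{eq:balanced} when $|S|\le0.95k$, and it also gives $e(H)\le0.3k^2$. If $0.95k<|S|<k$, then each vertex outside $S$ has at least $0.35k$ neighbors in $S$. Hence
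$$
e(S)\le e(H)-0.35k\,(k-|S|)\le e(H)-1-(k-|S|)\frac{e(H)-1}k,
$$
which is again \eqref{eq:balanced}. The statements about $f^+_H$ follow from Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyper}]
The uniform measure on $\cF$ is properly $p$-spread with $p=\Delta|\cF|^{-1/(\ell-1)}$, so Theorem~\ref{thm:criterion} gives the lower bound. For the upper bound, apply Lemma~\ref{lem:avoider} to the family of all $(\ell-1)$-element subsets of losing sets. It shows that Avoider wins when $b>\ell^2|\cF|^{1/(\ell-1)}$.

There are $\Theta(n^2)$ arithmetic progressions of length $k$. An integer lies in $O(n)$ of them, and a pair lies in $O(1)$. So the degree condition holds for $k\ge3$.

For $K_k^{(r)}$ we have $\ell=\binom kr$ and $|\cF|=\Theta(n^k)$. A set of $j\le\ell-1$ edges that spans $v\le k$ vertices lies in $O(n^{k-v})$ cliques. It is therefore enough to check that $j/v\le(\ell-1)/k$. This is clear if $v=k$. If $v<k$, then
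$$
\frac jv\le\frac1r\binom{v-1}{r-1}\le\frac1r\left(\binom{k-1}{r-1}-1\right)=\frac\ell k-\frac1r\le\frac{\ell-1}k.
$$
This completes the proof.
\end{proof}

\appendix
\section{A tree for which the upper bound is not attained}
\label{sec:tree}

Call $K_{1,3}$ a \textit{claw} and $K_{1,2}$ a \textit{cherry}. The \textit{middle edge} of $H_0$ is the one that joins its two claws. Deleting it leaves a graph with $m=3/4$. Deleting any other edge leaves a vertex of degree three in a component with at least four edges. Thus $m^-(H_0)=3/4$.

Avoider will let claws appear, but he will use up the possible middle edges first. His first two stages follow the smallest-component rule of~\cite{clemens}.

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $n$ be large and $b=\lceil4n^{5/4}\rceil$. Avoider claims one edge per move. If $N$ edges are free on his turn, he makes at most $N/b+1$ more moves. In particular, his graph never has more than $n^{3/4}$ non-isolated vertices.

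\medskip
\noindent\textbf{Stage 1.}
While possible, Avoider joins two isolated vertices. When this stage ends, every free edge has a non-isolated end. So at most $n^{7/4}$ edges are free, and he has at most $n^{1/2}/3$ moves left.

\medskip
\noindent\textbf{Stage 2.}
While possible, he joins an isolated vertex to a component with one edge. This creates at most $n^{1/2}/3$ cherries. When this stage ends, every free edge meets a cherry or has two non-isolated ends. So at most $3n^{3/2}/2$ edges are free, and he has at most $n^{1/4}/2$ moves left.

\medskip
\noindent\textbf{Stage 3.}
Call the components at the start of this stage \textit{pieces}. Each is a vertex, an edge or a cherry. A piece becomes \textit{used} when Avoider claims a further edge that meets it. A free edge is \textit{allowed} if it joins two different unused pieces, and does not join the center of a cherry to a piece with more than one vertex. Avoider claims an allowed edge that avoids the centers of all cherries, if there is one. Otherwise he claims any allowed edge. If no edge is allowed, he claims any free edge.

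At most $n^{1/4}$ pieces are ever used. So the number of free edges that are not allowed is at most
$$
3n^{1/4}\cdot n+\frac{n^{1/2}}3\cdot n^{3/4}+\frac{n^{1/2}}3<b.
$$
The three terms count edges meeting used pieces, edges from centers to non-isolated vertices, and edges inside pieces. Hence a move that is not allowed can only be Avoider's last.

Before each of his moves, therefore, every component of his graph is a piece or two pieces joined by an allowed edge. A vertex of degree three can arise only by joining the center of a cherry to an isolated vertex. So every such vertex lies in a component that is a claw.

Suppose that his next edge $e$ completes a copy of $H_0$. By the previous paragraph, $e$ is the middle edge of that copy, and it joins leaves of two claw components. Consider the move that completed the earlier of these two claws. At that time, all four pieces that make up the two claws were unused, and $e$ was free. The ends of $e$ lay in different pieces, and neither was the center of a cherry. So $e$ was an allowed edge that avoided all centers. But Avoider claimed an edge at a center in that move, contrary to his strategy. Thus he never completes a copy of $H_0$.
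\end{proof}

\end{document}
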